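\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for product-one sequences]{Short proofs of the structure theorems \\ for the monoid of product-one sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{product-one sequences, class semigroups, sets of lengths, sets of distances}
\subjclass[2020]{20D60, 20M13, 20M14}

\begin{abstract}
Let $G$ be a finite group and let $\mathcal B(G)$ be the monoid of product-one sequences over $G$. Oh proved three theorems on its structure, two on the class semigroup and one on unions of sets of lengths and the set of distances. We give short proofs of all three. The algebraic theorems are read off from formulas for the set of products of a concatenation of two sequences. The arithmetic theorem follows from one pigeonhole argument, applied to a shortest example. When the commutator subgroup has order two, we also obtain the exact size of the class semigroup.
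\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $G$ be a finite group. A sequence over $G$ is a finite multiset of group elements, that is, an element of the free abelian monoid $\mathcal F(G)$. It is called a product-one sequence if some ordering of its terms multiplies to the identity. These sequences make up a submonoid $\mathcal B(G)$ of $\mathcal F(G)$.

For abelian groups, $\mathcal B(G)$ is a Krull monoid, and it has the same sets of lengths as any Krull monoid with class group $G$ and prime divisors in all classes (\cite{Ge-HK06}). In this setting the unions of sets of lengths are intervals by work of Freeze and Geroldinger (\cite{Fr-Ge08}), and the set of distances is an interval by work of Geroldinger and Yuan (\cite{Ge-Yu12}).

For non-abelian groups, $\mathcal B(G)$ is no longer Krull. It is still a C-monoid (\cite{Cz-Do-Ge16}), and a class semigroup takes over the role of the class group. The main results of Oh's paper \cite{Oh20} are three theorems on this monoid. The first identifies the units of the class semigroup with the center of $G$, and exhibits an ideal isomorphic to $G/G'$, where $G'$ is the commutator subgroup (\cite[Theorem 3.8]{Oh20}). The second says that, if $|G'|=2$, then $\mathcal B(G)$ is seminormal and its class semigroup is a union of groups, whose size is bounded explicitly (\cite[Theorem 3.10]{Oh20}). The third says that all unions of sets of lengths are finite intervals, and that so is the set of distances under a splitting condition called Property {\bf P} (\cite[Theorem 5.5]{Oh20}). Later work showed that seminormality is equivalent to $|G'|\le 2$ (\cite{Oh19}), carried the result on unions over to product-$K$ sequences (\cite{Oh-Ya26}), and found further groups whose set of distances is an interval (\cite{G-G-O-Z22, Oh26}).

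We reprove the three theorems at full strength, without using any lemma of \cite{Oh20}. Section \ref{sec2} fixes notation. In Section \ref{sec3} we identify the class of a sequence $S$ with the function that sends $T$ to the set of products of $S \bdot T$, and we compute this function in the cases that matter (Theorems \ref{thm:units} and \ref{thm:two}). This makes the finiteness of the class semigroup, the analysis of its idempotents, and the computations with powers of single terms unnecessary. The new point for $|G'|=2$ is that a class is determined by a set of products and a centralizer. In Section \ref{sec4} we use this to count the classes. In Section \ref{sec5} we prove the arithmetic theorem (Theorem \ref{thm:intervals}). The idea of merging two terms of a shortest example goes back to the abelian case (\cite{Fr-Ge08, Ge-Yu12}), and its non-abelian form is due to Oh. Here the two terms are found by the pigeonhole principle, and each half of the theorem needs just one extremal choice. Remarks \ref{rem:alg} and \ref{rem:arith} give a closer comparison.

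\bigskip
\centerline{\it From now on, $G$ denotes a finite group, written multiplicatively, and $1_G$ is its identity.}

\section{Preliminaries} \label{sec2}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]=\{x \in \Z \mid a \le x \le b\}$. The center of a group $K$ is $\mathsf Z(K)$.

\smallskip
\noindent
{\bf Sequences.} The operation of $\mathcal F(G)$ is written $\bdot$, and its powers are written $S^{[m]}$. Thus $g \bdot h$ has two terms, while $gh$ has one. For $S=g_1 \bdot \ldots \bdot g_\ell \in \mathcal F(G)$, we denote by
\begin{itemize}
\item $|S|=\ell$ its {\it length}, and by $\supp(S)=\{g_1,\ldots,g_\ell\}$ its {\it support},
\item $\pi(S) \subset G$ the set of products of $g_1, \ldots, g_\ell$ taken in all possible orders, and by
\item $\mathsf Z_G(S)$ the centralizer of $\supp(S)$ in $G$.
\end{itemize}
The empty sequence $1_{\mathcal F(G)}$ has $\pi(1_{\mathcal F(G)})=\{1_G\}$, and $\mathcal B(G)=\{S \in \mathcal F(G) \mid 1_G \in \pi(S)\}$. We use three elementary facts.
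\begin{enumerate}
\item[(F1)] $\pi(S)\pi(T) \subset \pi(S \bdot T)$, and $\pi(S)$ lies in a single $G'$-coset, because $G/G'$ is abelian.
\item[(F2)] $|\pi(S)|=1$ if and only if the terms of $S$ commute pairwise, because $gh \ne hg$ implies $ghx \neq hgx$.
\item[(F3)] A product equal to $1_G$ remains so under cyclic rotation of its factors. Hence $g \in \pi(S)$ if and only if $g^{-1} \bdot S \in \mathcal B(G)$.
\end{enumerate}

\smallskip
\noindent
{\bf The class semigroup.} We write $S \sim S'$ if, for every $T \in \mathcal F(G)$, the conditions $S \bdot T \in \mathcal B(G)$ and $S' \bdot T \in \mathcal B(G)$ are equivalent. This is a congruence on $\mathcal F(G)$. Its classes $[S]$, with $[S]+[T]=[S \bdot T]$, form the {\it class semigroup} $\mathcal C=\mathcal C\big(\mathcal B(G),\mathcal F(G)\big)$, and $\mathcal C^\times$ is the group of invertible classes. A commutative semigroup is {\it Clifford} if it is a union of groups. The monoid $\mathcal B(G)$ is {\it seminormal} if it contains every element $S$ of its quotient group for which $S^{[2]}, S^{[3]} \in \mathcal B(G)$.

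By \cite[Theorem 3.2]{Cz-Do-Ge16}, the complete integral closure $\widehat{\mathcal B(G)}$ is a Krull monoid whose class group is isomorphic to $G/G'$ if $|G| \ne 2$. For $|G|=2$ the monoid is factorial and the class group is trivial. We need this only for the last sentence of Theorem \ref{thm:units}.1.

\section{Algebraic properties: the class semigroup} \label{sec3}

Both theorems of this section come from the following lemma.

\begin{lemma} \label{lem:class}
Let $S, S' \in \mathcal F(G)$.
\begin{enumerate}
\item $S \sim S'$ if and only if $\pi(S \bdot T)=\pi(S' \bdot T)$ for all $T \in \mathcal F(G)$. In particular, $\pi(S)$ depends only on $[S]$.

\smallskip
\item If $\pi(S)=\pi(S')$, then $S \sim S'$ in each of the following cases{\rm \,:}
\begin{enumerate}
\item $\pi(S)$ is a $G'$-coset.
\item $S$ and $S'$ are sequences over $\mathsf Z(G)$.
\item $|G'|=2$ and $\mathsf Z_G(S)=\mathsf Z_G(S')$.
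\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (F3), we have $g \in \pi(S \bdot T)$ if and only if $S \bdot (g^{-1} \bdot T) \in \mathcal B(G)$. This gives one implication, and the other is trivial.

\smallskip
2. For every $T \in \mathcal F(G)$,
\begin{equation} \label{eq:product}
\pi(S \bdot T)=\pi(S)\pi(T) \qquad \text{if $\pi(S)$ is a $G'$-coset, or if $\supp(T) \subset \mathsf Z_G(S)$.}
\end{equation}
In the first case $\pi(S)\pi(T)$ is already a whole coset, and (F1) applies. In the second case the terms of $S$ can be moved past those of $T$ in any ordered product. Together with 1., this proves (a) and (b).

If $|G'|=2$ and $\supp(T) \not\subset \mathsf Z_G(S)$, then $\pi(S \bdot T)$ has two elements by (F2), so it is the coset $\pi(S)\pi(T)G'$. Hence, for $|G'|=2$, the set $\pi(S \bdot T)$ is always determined by $\pi(S)$, $\mathsf Z_G(S)$, and $T$. This proves (c).
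\end{proof}

\begin{theorem} \label{thm:units}~
\begin{enumerate}
\item For each $X \in G/G'$ there is a sequence $S_X$ with $\pi(S_X)=X$. For any choice of these sequences, $X \mapsto [S_X]$ is an isomorphism from $G/G'$ onto a subgroup $\mathcal C_0 \subset \mathcal C$, and $[S \bdot S_X] \in \mathcal C_0$ for all $S \in \mathcal F(G)$ and $X \in G/G'$. In particular, $\mathcal C$ has a subgroup isomorphic to the class group of $\widehat{\mathcal B(G)}$.

\smallskip
\item The map $z \mapsto [z]$ is an isomorphism from $\mathsf Z(G)$ onto $\mathcal C^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Write each element of $G'$ as a product of commutators $xyx^{-1}y^{-1}$, and let $B$ be the product of all the corresponding sequences $x \bdot y \bdot x^{-1} \bdot y^{-1}$. Each of these can be ordered to give either its commutator or $1_G$. Hence $\pi(B)=G'$, and $\pi(g \bdot B)=gG'$ for every $g \in G$.

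By \eqref{eq:product}, $\pi(S \bdot S_X)$ is the coset $\pi(S)X$, so Lemma \ref{lem:class}.2(a) gives
\[
[S]+[S_X]=[S_{\pi(S)X}] \qquad \text{for all } S \in \mathcal F(G) \,.
\]
Thus $[S \bdot S_X] \in \mathcal C_0$, and the choice $S=S_Y$ shows that the map is a homomorphism. It is injective because $[S_X]$ determines $\pi(S_X)=X$.

\smallskip
2. By Lemma \ref{lem:class}.2(b), a sequence over $\mathsf Z(G)$ is equivalent to the product of its terms. Hence $z \mapsto [z]$ is a homomorphism into $\mathcal C^\times$, and it is injective because $\pi(z)=\{z\}$. If $[S]$ is invertible, say $S \bdot T \sim 1_{\mathcal F(G)}$, then $\pi(S \bdot T \bdot x)=\{x\}$ for every $x \in G$. By (F2), the terms of $S$ commute with every $x$, so $[S]$ lies in the image.
\end{proof}

\begin{theorem} \label{thm:two}
Let $|G'|=2$.
\begin{enumerate}
\item The monoid $\mathcal B(G)$ is seminormal.

\smallskip
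\item The semigroup $\mathcal C$ is Clifford. If $\pi(S)=\{g\}$, then $[S]$ generates a cyclic group of order $\ord(g)$.

\smallskip
\item $|\mathcal C| \le |\mathsf Z(G)|+\prod_{g \in G \setminus \mathsf Z(G)} \ord(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $S \in \mathcal F(G)$ has $\pi(S)=gN$ with $g \in G$ and $N \in \big\{\{1_G\},G'\big\}$. By (F2) in the first case and by \eqref{eq:product} in the second,
\begin{equation} \label{eq:power}
\pi\big(S^{[m]}\big)=g^mN \qquad \text{for all } m \in \N \,.
\end{equation}

1. Let $S$ be in the quotient group of $\mathcal B(G)$ with $S^{[2]},S^{[3]} \in \mathcal B(G)$. No multiplicity of $S$ is negative, so $S \in \mathcal F(G)$. By \eqref{eq:power} we have $g^2,g^3 \in N$. Hence $g \in N$ and $1_G \in \pi(S)$.

\smallskip
2. Let $n$ be the order of $gN$ in $G/N$. The sequences $S$ and $S^{[n+1]}$ have the same set of products and the same support, so they are equivalent by Lemma \ref{lem:class}.2(c). Therefore $[S],\ldots,\big[S^{[n]}\big]$ form a cyclic group, and these classes are distinct by \eqref{eq:power}.

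\smallskip
3. Put $z=|\mathsf Z(G)|$ and $q=|G|/z$. A normal subgroup of order two is central and $G/\mathsf Z(G)$ is not cyclic, so $z \ge 2$ and $q \ge 4$. By Theorem \ref{thm:units}, sequences over the center give $z$ classes, and by Lemma \ref{lem:class}.2(a), sequences with two products give $|G|/2$ classes. Any other class is determined by one element of $G$ and a centralizer different from $G$. A centralizer is a union of $\mathsf Z(G)$-cosets which includes $\mathsf Z(G)$, so there are at most $2^{q-1}-1$ choices for it. Thus $|\mathcal C| \le z+2^{q-1}|G|$. Since $(z-2)(q-2) \ge 0$, we have $|G|=zq \le 2^{z-1}2^{q-2} \le 2^{(z-1)(q-1)}$, and so
\[
|\mathcal C|-z \ \le \ 2^{z(q-1)} \ = \ 2^{|G \setminus \mathsf Z(G)|} \ \le \prod_{g \in G \setminus \mathsf Z(G)} \ord(g) \,. \qedhere
\]
\end{proof}

\begin{remark} \label{rem:alg}
The invariance of $\pi(S)$, cases (a) and (b) of Lemma \ref{lem:class}.2, and the sequence $B$ built from commutators all occur in \cite[Lemmas 3.6 and 3.7]{Oh20}. For $|G'|=2$, Oh also separates commuting from non-commuting terms, doing so afresh in each argument. Case (c) makes this distinction once, and it replaces \cite[Lemma 3.9]{Oh20}. The one-term test $\pi(S \bdot T \bdot x)=\{x\}$ replaces the determination of the zero class in \cite[Lemma 3.7.2]{Oh20}.
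\end{remark}

\section{Examples: counting the classes} \label{sec4}

This section is not needed for the three theorems. It shows that the invariants of Lemma \ref{lem:class} describe $\mathcal C$ completely when $|G'|=2$.

\begin{proposition} \label{pro:count}
If $|G'|=2$, then
\[
|\mathcal C|=\frac{|G|}{2}+\sum_K |\mathsf Z(K)| \,,
\]
where $K$ runs through the distinct centralizers in $G$ of abelian subgroups of $G$.
\end{proposition}

\begin{proof}
The first summand counts the classes with two products. Suppose that $\pi(S)=\{g\}$. Then $A=\langle \supp(S) \rangle$ is abelian, its centralizer is $K=\mathsf Z_G(S)$, and $g \in A \subset \mathsf Z(K)$. By (F2), $K=\{x \in G \mid |\pi(S \bdot x)|=1\}$. So Lemma \ref{lem:class} shows that $[S]$ and the pair $(K,g)$ determine each other. Conversely, let $K$ be the centralizer of an abelian subgroup $\{a_1,\ldots,a_r\}$, and let $g \in \mathsf Z(K)$. Then $S=g \bdot a_1 \bdot a_1^{-1} \bdot \ldots \bdot a_r \bdot a_r^{-1}$ has $\pi(S)=\{g\}$ and $\mathsf Z_G(S)=K$.
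\end{proof}

\begin{example}
Let $G$ be the quaternion group or the dihedral group of order $8$. The centralizers in question are $G$, whose center has order $2$, and the three abelian subgroups of order $4$. Hence $|\mathcal C|=4+2+3 \cdot 4=18$, in agreement with \cite[Examples 4.1 and 4.2]{Oh20}.
\end{example}

\section{Arithmetic properties: sets of lengths} \label{sec5}

An {\it atom} of $\mathcal B(G)$ is a nonempty product-one sequence that is not a product of two nonempty product-one sequences. For $B \in \mathcal B(G)$, the {\it set of lengths} $\mathsf L(B)$ consists of all $k \in \N_0$ such that $B$ is a product of $k$ atoms. It is nonempty and contained in $[0,|B|]$. If $B$ is a product of $t$ nonempty product-one sequences, then $\max \mathsf L(B) \ge t$.

For $k \in \N$, let $\mathcal U_k(G)$ be the union of all sets of lengths containing $k$. Then $k \in \mathcal U_k(G)$, and $m \in \mathcal U_k(G)$ is equivalent to $k \in \mathcal U_m(G)$. The {\it set of distances} $\Delta(G)$ consists of all differences $\ell-k$, where $k<\ell$ are consecutive elements of some set of lengths. The condition from \cite{Oh20} reads as follows.
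\begin{itemize}
\item[{\bf P.}] Whenever $g,h \in G$, $T \in \mathcal F(G)$, and $(gh) \bdot T$ is an atom, the sequence $g \bdot h \bdot T$ can be written as a product of at most two atoms.
\end{itemize}
If $|G| \le 2$, then $\mathcal B(G)$ is factorial and $\Delta(G)$ is empty. As in \cite{Oh20}, we leave this case aside.

\bigskip
\centerline{\it In this section we assume that $|G| \ge 3$.}
\bigskip

The first lemma is standard (see \cite[Theorem 3.1.4]{Ge-HK06} for the finiteness), and its proof is included for completeness.

\begin{lemma} \label{lem:finite}
The sets $\mathcal U_k(G)$ and $\Delta(G)$ are finite, and $1 \in \Delta(G)$.
\end{lemma}

\begin{proof}
If $g_1 \ldots g_n=1_G$ with $n>|G|$, then $g_1 \ldots g_i=g_1 \ldots g_j$ for some $1 \le i<j \le n$. Both $g_{i+1} \bdot \ldots \bdot g_j$ and its complement are then nonempty product-one sequences. So atoms have length at most $|G|$, there are finitely many of them, and $\mathcal U_k(G) \subset [1,k|G|]$.

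Regard pairs of factorizations of a common sequence as vectors of multiplicities. If one such pair lies below another componentwise, their difference is again such a pair. Hence every pair is a sum of minimal nonzero ones, and by Dickson's Lemma there are only finitely many of those. Exchanging the two sides of one minimal pair at a time, we pass between any two factorizations of a sequence in steps whose change of length is bounded in terms of $G$. Thus $\Delta(G)$ is finite.

Since $|G| \ge 3$, there are $f,g,h \in G \setminus \{1_G\}$ with $fgh=1_G$. The identity
\[
(f \bdot g \bdot h) \bdot (h^{-1} \bdot g^{-1} \bdot f^{-1})=(f \bdot f^{-1}) \bdot (g \bdot g^{-1}) \bdot (h \bdot h^{-1})
\]
has two atoms on the left and three on the right, so $1 \in \Delta(G)$.
\end{proof}

\begin{lemma} \label{lem:merge}
Let $B \in \mathcal B(G)$ and $k,\ell \in \mathsf L(B)$ with $k<\ell$. Then there is a $B^* \in \mathcal B(G)$ with
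\[
|B^*|<|B| \,, \qquad k \in \mathsf L(B^*) \,, \qquad \max \mathsf L(B^*) \ge \ell-1 \,.
\]
If $G$ has Property {\bf P}, then moreover $\mathsf L(B)$ contains $t$ or $t+1$ for each $t \in \mathsf L(B^*)$.
\end{lemma}

\begin{proof}
Let $B=U_1 \bdot \ldots \bdot U_k=V_1 \bdot \ldots \bdot V_\ell$ be factorizations into atoms. Treat repeated terms as distinct objects, so that these are two partitions of one set of terms. Give the terms of $V_j$ the color $j$, and arrange each $U_i$ in an order with product $1_G$. There are more colors than atoms $U_i$. Hence in some $U_i$ a term $g$ is immediately followed by a term $h$ of a different color. Let $B^*$ arise from $B$ by replacing these two terms with the single term $gh$.

The replacement turns $U_i$ into a product-one sequence. It is an atom, since a proper factorization of it would give one of $U_i$ on splitting $gh$ again. So $k \in \mathsf L(B^*)$.

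By (F3), the atoms $V_j$ containing $g$ and $h$ have orderings with $x_1 \ldots x_r\, g=1_G$ and $h\, y_1 \ldots y_s=1_G$. Then $x_1 \ldots x_r (gh) y_1 \ldots y_s=1_G$. Together with the $\ell-2$ remaining $V_j$, this writes $B^*$ as a product of $\ell-1$ nonempty product-one sequences.

Finally, given a factorization of $B^*$ of length $t$, split $gh$ in an atom containing it. Under Property {\bf P}, this yields a factorization of $B$ of length $t$ or $t+1$.
\end{proof}

\begin{theorem} \label{thm:intervals}~
\begin{enumerate}
\item For every $k \in \N$, the set $\mathcal U_k(G)$ is a finite interval.

\smallskip
\item If $G$ has Property {\bf P}, then $\Delta(G)$ is a finite interval whose minimum is $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, it remains to show that these sets have no gaps.

\smallskip
1. Let $k,\ell \in \mathsf L(A)$ for some $A \in \mathcal B(G)$, and let $m$ lie between $k$ and $\ell$. We must show that $m \in \mathcal U_k(G)$.

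Suppose that $k \le m \le \ell$. Take a shortest $B \in \mathcal B(G)$ with $k \in \mathsf L(B)$ and $\max \mathsf L(B) \ge m$; it exists because $A$ has these properties. If $\max \mathsf L(B)>m$, then Lemma \ref{lem:merge}, applied to $k$ and $\max \mathsf L(B)$, gives a shorter one. So $\max \mathsf L(B)=m$, and $m \in \mathcal U_k(G)$.

Suppose that $\ell \le m \le k$. Then $A \bdot 1_G^{[m-\ell]}$ has factorizations of lengths $m$ and $k+m-\ell \ge k$. The first case gives $k \in \mathcal U_m(G)$, that is, $m \in \mathcal U_k(G)$.

\smallskip
2. Let $d \in [1,\max \Delta(G)]$. Take a shortest $B \in \mathcal B(G)$ such that $\mathsf L(B)$ has consecutive elements $k<\ell$ with $\ell-k \ge d$. Assume that $\ell-k>d$, and let $B^*$ be as in Lemma \ref{lem:merge}. Since $\max \mathsf L(B^*) \ge \ell-1>k$, the element $k$ has a successor $t$ in $\mathsf L(B^*)$. As $t$ or $t+1$ lies in $\mathsf L(B)$, we get $t+1 \ge \ell$. Hence $t-k \ge d$, contrary to the choice of $B$. Therefore $d=\ell-k \in \Delta(G)$.
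\end{proof}

\begin{remark} \label{rem:arith}
The passage from $B$ to $B^*$ is the one used in \cite[Lemma 5.4 and Theorem 5.5]{Oh20}. There the terms $g$ and $h$ are found by a recursion which cancels the atoms $U_i$ one at a time (\cite[Lemma 5.1]{Oh20}), the first statement is proved with two nested minimal choices, and the second with a descending chain of minimal examples. Property {\bf P} enters our proof only in the last paragraph of Lemma \ref{lem:merge}. We do not know whether it can be dropped from Theorem \ref{thm:intervals}.2.
\end{remark}

\end{document}
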